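\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}{\begin{proof}[Subproof]\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}

\newcommand{\ca}[1]{\mathcal{#1}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\dist}{dist}

\title{Transductions of Classes Admitting Product Structure:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What do first-order transductions of planar graphs look like? Hlin\v{e}n\'y and Jedelsk\'y [LICS 2025] showed that every transduction of a class admitting product structure consists, up to perturbations, of induced subgraphs of strong products of a path and a graph of bounded clique-width. They also proved a version with any bounded-degree graph in place of the path. We give a short proof of both statements, relying only on the classical theorems of Gaifman and of Feferman and Vaught. Instead of building a parameterized clique-width expression, we define the dense factor directly and count its neighborhoods across cuts.

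The factor we obtain is also stable. Together with the known converse, this characterizes the transductions of classes admitting product structure and confirms a conjecture of the same authors.
\end{abstract}

\section{Introduction}

First-order transductions have become a standard means of comparing hereditary graph classes, see e.g.~\cite{BNOS}. Informally, a transduction makes a bounded number of copies of a graph, colors them, redefines adjacency by a fixed formula, and keeps an induced subgraph. A class $\ca D$ is \emph{transducible} from a class $\ca C$ if $\ca D\subseteq\tau(\ca C)$ for some transduction~$\tau$. Precise definitions are in Section~\ref{sec:prelim}.

A basic problem is to describe the classes transducible from a given kind of sparse class. For bounded tree-width, Ne\v{s}et\v{r}il et al.~\cite{NOPRS} showed that these are the classes of bounded clique-width that exclude a bi-induced half-graph. For planar graphs, a natural starting point is the \emph{product structure} of Dujmovi\'c et al.~\cite{DJMMUW}: every planar graph is a subgraph of the strong product of a path and a graph of bounded tree-width.

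Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ25} proved that a dense form of product structure, expressed by their $\ca H$-clique-width~\cite{HJ24}, survives transductions. They deduced that 3D grids are not transducible from planar graphs. This consequence has other proofs, by Gajarsk\'y, Pilipczuk and Pokr\'yvka~\cite{GPP} and by Bonnet et al.~\cite{BCDGK}, which use different invariants. For the structure theorem itself, we know of no proof other than the original one.

\subsection{Our results}

We reprove the main theorem of \cite{HJ25} in both of its forms.
\begin{itemize}
\item (Theorem~\ref{thm:degree}) Let $\ca Q$ be a class of bounded degree. Every transduction $\tau$ of a class admitting $\ca Q$-product structure is a perturbation of a class of bounded $\ca Q_r^\circ$-clique-width, where $r$ depends only on~$\tau$. No perturbation is needed if $\tau$ is immersive.
\item (Theorem~\ref{thm:paths}) If $\ca Q$ is the class of paths, then reflexive paths can be used in place of their $r$-th powers.
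\end{itemize}
One more paragraph shows that the resulting expressions are stable. Combined with the converse theorem of \cite{HJ25}, this gives the following.
\begin{itemize}
\item (Corollary~\ref{cor:char}) The classes transducible from classes admitting product structure are exactly the perturbations of classes of bounded expression-stable $\ca P^\circ$-clique-width. In particular, the latter property is preserved by transductions, as conjectured in \cite[Section~6]{HJ25}.
\end{itemize}

\subsection{Proof outline}

Let $H$ be defined by a formula in a subgraph of $Q\boxtimes M$, where $Q$ has bounded degree and $M$ has bounded tree-width. Each vertex gets one label, out of a bounded number, and one bounded tuple of vertices of~$M$. Lemma~\ref{lem:core} then takes three steps.
\begin{enumerate}
\item For two vertices far apart in $Q$, adjacency depends only on their labels. This gives the perturbation.
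\item For two vertices close in $Q$, adjacency depends only on their labels and on which entries of their tuples are equal.
\item The rule from step 2 does not mention $Q$, so we can apply it to \emph{all} pairs. The resulting graph $N$ has boundedly many neighborhoods across every cut given by a tree decomposition of $M$, and hence bounded clique-width. It is the dense factor.
\end{enumerate}

The third step is the source of the simplification. In an $\ca H$-clique-width expression, a recoloring acts on all parameter vertices at once. The proof in \cite{HJ25} therefore maintains colors, which are partial functions with types as values, along a tree decomposition, and verifies the construction through twelve claims. Our labels never change, and for the ordinary graph $N$ a count of neighborhoods is enough. We also do without three further steps of \cite{HJ25}: the local normal form of transductions~\cite{NOS}, the simulation of copies and colors by leaves, and the conversion of expressions from powers of paths to paths.

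The ingredients of the labels are not new. Taking types over the product of a ball and a weak reachability set, and naming vertices of $Q$ by a distance coloring, both come from~\cite{HJ25}. Weak reachability sets were used as separators for transductions by Dreier~\cite{Dreier}; see also~\cite{GGJPT}. A rule as in step 2 is an equality-based labeling scheme in the sense of Harms, Wild and Zamaraev~\cite{HWZ}. Esperet, Harms and Kupavskii~\cite{EHK} showed that transductions of bounded expansion classes have such schemes. What matters here is that only vertices of $M$ are compared.

\subsection{Paper structure}

Section~\ref{sec:prelim} gives the definitions and three known lemmas, each with a proof. Section~\ref{sec:main} proves Lemma~\ref{lem:core} and the two theorems. Section~\ref{sec:stable} deals with stability, and Section~\ref{sec:conclusion} contains final remarks.

\section{Preliminaries}\label{sec:prelim}

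\subsection{Graphs, decompositions, and weak reachability}

Let $[n]=\{1,\dots,n\}$. Graphs are finite and simple, except that a \emph{reflexive} graph has a loop at every vertex. For a graph $Q$, let $Q_r^\circ$ be the reflexive graph on $V(Q)$ in which $p$ and $p'$ are adjacent whenever $\dist_Q(p,p')\le r$. For a class $\ca Q$, let $\ca Q_r^\circ=\{Q_r^\circ: Q\in\ca Q\}$. The class of reflexive paths is denoted by~$\ca P^\circ$.

The \emph{strong product} $Q\boxtimes M$ has vertex set $V(Q)\times V(M)$, and two distinct vertices are adjacent if they are equal or adjacent in each coordinate. We write a vertex $v$ of the product as $[p_v,h_v]$.

\begin{definition}
A class $\ca C$ \emph{admits $\ca Q$-product structure} if, for some $k$, each of its graphs is a subgraph of some $Q\boxtimes M$ with $Q\in\ca Q$ and $M$ of tree-width at most~$k$. When $\ca Q$ is the class of paths, we just say that $\ca C$ \emph{admits product structure}.
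\end{definition}

An \emph{$\ell$-perturbation} of a graph is obtained by partitioning its vertices into at most $\ell$ parts and complementing adjacency between some pairs of parts, not necessarily distinct. This relation between graphs is symmetric. A class $\ca D$ is a \emph{perturbation} of a class $\ca D'$ if, for some $\ell$, each graph of $\ca D$ is an $\ell$-perturbation of a graph of~$\ca D'$.

We use the usual property of a tree decomposition $(T,(X_t)_{t\in V(T)})$: a connected subgraph that meets two bags also meets every bag on the path of $T$ between them.

Given a linear order on $V(M)$, the \emph{weak reachability set} $W_r(h)$ consists of the vertices $z$ for which some $h$--$z$ path of length at most $r$ has $z$ as its smallest vertex. Directly from the definition:
\begin{equation}\label{eq:walk}
\text{the smallest vertex of a walk of length $\le r$ is in $W_r(h)$ for every $h$ on the walk.}
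\end{equation}
The next lemma is a crude form of a bound of Grohe et al.~\cite{GKRSS}.

\begin{lemma}\label{lem:wcol}
A graph $M$ of tree-width at most $k$ can be ordered so that $|W_r(h)|\le(k+1)^r$ for all $h$ and~$r$.
\end{lemma}
\begin{proof}
Take a rooted tree decomposition of width at most~$k$. Adding edges only enlarges the sets $W_r(h)$, so we may assume that all bags are cliques. Order the vertices by increasing depth of the highest bag containing them, breaking ties arbitrarily. The smaller neighbors of any vertex lie in its highest bag, so they form a clique of size at most~$k$.

Consider a shortest path witnessing $z\in W_r(h)$. No inner vertex is larger than both its neighbors on the path, since it could be skipped. As the path ends in its smallest vertex, it is decreasing. At most $1+k+\dots+k^r\le(k+1)^r$ decreasing paths of length at most $r$ start at~$h$.
\end{proof}

\subsection{$\ca H$-clique-width}

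An \emph{$\ell$-expression} builds a graph with colors from $[\ell]$ by four operations: creating a colored vertex, disjoint union, recoloring one color to another, and adding all edges between two distinct colors. The \emph{clique-width} of a graph is the least $\ell$ for which it can be built in this way.

\begin{definition}[\cite{HJ24}]
Let $R$ be a reflexive graph. An \emph{$(R,\ell)$-expression} is an $\ell$-expression in which each vertex $v$ has a fixed \emph{parameter vertex} $\pi(v)\in V(R)$, and edge additions create only edges $uv$ with $\pi(u)\pi(v)\in E(R)$. Forgetting $\pi$ gives its \emph{deparameterization}. For a class $\ca H$, the \emph{$\ca H$-clique-width} of a graph is the least $\ell$ such that the graph is the value of an $(R,\ell)$-expression with $R\in\ca H$.
\end{definition}

For a graph $N$ and a map $\pi\colon V(N)\to V(R)$, let $N_\pi$ be the spanning subgraph of $N$ that keeps the edges $uv$ with $\pi(u)\pi(v)\in E(R)$. The definition immediately gives:

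\begin{observation}\label{obs:param}
Attaching the parameter vertices $\pi(v)$ to an $\ell$-expression for $N$ yields an $(R,\ell)$-expression for~$N_\pi$.
\end{observation}

Note also that $v\mapsto[\pi(v),v]$ embeds $N_\pi$ as an induced subgraph in the strong product of $R$, without its loops, and~$N$. We bound ordinary clique-width by a well-known criterion, see e.g.~\cite{Rao}.

\begin{lemma}\label{lem:cw}
Place the vertices of a graph $N$ on distinct leaves of a rooted tree in which each node has at most two children. Let $V_t$ be the set of vertices placed in the subtree of a node~$t$. If, for every $t$, the vertices of $V_t$ have at most $K$ distinct neighborhoods in $V(N)\setminus V_t$, then $N$ has clique-width at most~$2K$.
\end{lemma}
\begin{proof}
Partition $V_t$ into \emph{$t$-classes} according to these neighborhoods. Going up the tree, we build $N[V_t]$ with one color for each $t$-class. The only nontrivial case is a node $t$ with two children $t_1,t_2$ such that $V_{t_1}$ and $V_{t_2}$ are nonempty. Permute the $2K$ colors in their expressions so that the two values use disjoint sets of colors, and take the disjoint union. Between a $t_1$-class and a $t_2$-class, $N$ has either all edges or none, so we can add the missing edges. Finally, each $t_i$-class is contained in a $t$-class, so we can recolor.
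\end{proof}

\subsection{Colored graphs and logic}

A \emph{colored graph} is a graph with finitely many unary relations. All formulas are first-order. The \emph{type} $\tp_q(G,\bar v)$ is the set of formulas of quantifier rank at most $q$ satisfied by the tuple $\bar v$ in~$G$. For a fixed signature, rank and tuple length, there are finitely many types. We say that some data \emph{determine} a property if any two instances with the same data agree on that property.

A \emph{transduction} $\tau$ consists of an integer $c$, a finite set of colors, and formulas $\omega(x)$ and $\xi(x,y)$. Given a graph, it takes $c$ disjoint copies, equips them with the relations ``are copies of the same vertex'' and ``lie in the same copy'', and colors them arbitrarily. The output has the vertices satisfying $\omega$ and the edges defined by~$\xi$. Any composition of copying, coloring and interpretation can be brought to this form, see e.g.~\cite{BNOS,GKN}. A transduction is \emph{immersive} if it does not copy and its formulas are strongly local. We use only the following consequence: there is $r_0$, depending on $\tau$, such that the ends of every output edge are at distance at most $r_0$ in the input graph.

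A formula $\psi(x,y)$ is \emph{$\rho$-local} if its truth on $u,v$ is always the same as in the subgraph induced by the vertices at distance at most $\rho$ from $u$ or~$v$. We need two classical results, both found in~\cite{Libkin}.

\begin{theorem}[Gaifman~\cite{Gaifman}]\label{thm:gaifman}
Every formula $\xi(x,y)$ of quantifier rank $q$ over colored graphs is equivalent to a Boolean combination of sentences and $7^q$-local formulas.
\end{theorem}

\begin{theorem}[Feferman and Vaught~\cite{FV}]\label{thm:fv}
Let $G$ be the disjoint union of colored graphs $A$ and $B$, and let $u\in V(A)$ and $v\in V(B)$. Then $\tp_q(A,u)$ and $\tp_q(B,v)$ determine $\tp_q(G,uv)$.
\end{theorem}

A tuple $\bar s$ \emph{$r$-separates} $u$ and $v$ if every $u$--$v$ path of length at most $r$ contains an entry of $\bar s$, possibly as an end. The following consequence of the two theorems appears in~\cite{PST,Dreier}.

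\begin{lemma}\label{lem:sep}
Let $\xi(x,y)$ have quantifier rank $q$, and let $r\ge2\cdot7^q+1$. For every $a$ there is $q'$ with the following property. If distinct vertices $u,v$ of a colored graph $G$ are $r$-separated by a tuple $\bar s$ of length at most $a$, then $\tp_{q'}(G,u\bar s)$ and $\tp_{q'}(G,v\bar s)$ determine whether $G\models\xi(u,v)$.
\end{lemma}
\begin{proof}
We may fix the length of~$\bar s$. Obtain $G'$ from $G$ by marking each entry $s_i$ and its neighborhood with two new colors, and then deleting all edges incident to~$\bar s$. Fixed quantifier-free formulas define $G$ in $G'$, and define $G'$ in $G$ with parameters~$\bar s$. Hence $G\models\xi(u,v)$ is equivalent to $G'\models\xi'(u,v)$ for a fixed formula $\xi'$ of rank~$q$. Likewise, the two given types determine $\tp_{q'}(G',u)$ and $\tp_{q'}(G',v)$.

Apply Theorem~\ref{thm:gaifman} to~$\xi'$. For large enough $q'$, the type $\tp_{q'}(G',u)$ decides the resulting sentences. Since $\dist_{G'}(u,v)>2\cdot 7^q+1$, the balls of radius $7^q$ around $u$ and $v$ in $G'$ are disjoint and have no edge between them. By Theorem~\ref{thm:fv}, the local formulas are thus decided by bounded-rank types of $u$ and $v$ in their own balls. Restricting quantifiers to a ball shows that, for large enough $q'$, these are determined by $\tp_{q'}(G',u)$ and $\tp_{q'}(G',v)$.
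\end{proof}

\section{Transductions of product structure}\label{sec:main}

Both theorems follow from one lemma. For vertices $u,v$ of $Q\boxtimes M$, put $\delta(u,v)=\dist_Q(p_u,p_v)$. This is a lower bound on their distance in any subgraph of the product.

\begin{lemma}\label{lem:core}
Let $\xi(x,y)$ be a formula of quantifier rank $q$ over colored graphs, and let $r\ge2\cdot7^q+1$. For all $d$ and $k$ there is $\ell$ such that the following holds.

Let $Q$ have maximum degree at most $d$, let $M$ have tree-width at most $k$, and let $G$ be a colored spanning subgraph of $Q\boxtimes M$. Let $H$ be a graph with $V(H)\subseteq V(G)$ in which distinct vertices $u,v$ are adjacent exactly when $G\models\xi(u,v)$. Then there are graphs $H'$ and $N$ on $V(H)$ such that:
\begin{enumerate}
\item[(a)] $H'$ is an $\ell$-perturbation of $H$ with no edge $uv$ satisfying $\delta(u,v)>r$, and $H'=H$ if $H$ has no such edge;
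\item[(b)] $N$ has clique-width at most $\ell$ and agrees with $H'$ on all pairs $u,v$ with $\delta(u,v)\le2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, ``bounded'' means bounded in terms of $\xi,r,d,k$.

\medskip\noindent\emph{The labels.}
Order $M$ by Lemma~\ref{lem:wcol}, and put $n=(d+1)^r$ and $m=(k+1)^r$. Allowing repetitions, list the ball $B(p)$ of radius $r$ around each $p\in V(Q)$ as an $n$-tuple $\bar b(p)$, and list each set $W_r(h)$ as an $m$-tuple $\bar w(h)$. For $v\in V(H)$, let $\bar z(v)$ be the tuple of the vertices
\[
[\,b_i(p_v),\,w_j(h_v)\,]\in V(G),\qquad (i,j)\in[n]\times[m].
\]
Greedily choose a coloring $\gamma$ of $Q$ with $(d+1)^{4r}$ colors in which distinct vertices at distance at most $4r$ get distinct colors. Take $q'$ from Lemma~\ref{lem:sep} for $a=nm$. The \emph{label} of $v$ is
\[
\lambda(v)=\bigl(\,\tp_{q'}(G,v\,\bar z(v)),\ \gamma(\bar b(p_v))\,\bigr),
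\]
where $\gamma$ is applied to each entry. The number $L$ of possible labels is bounded.

\medskip\noindent\emph{The perturbation.}
Call a pair of distinct vertices $u,v$ of $H$ \emph{far} if $\delta(u,v)>r$. A far pair is $r$-separated by the empty tuple. So, by Lemma~\ref{lem:sep}, the labels of a far pair determine whether it is an edge of~$H$. Partition $V(H)$ by labels, and complement adjacency between two parts, possibly equal, whenever a far edge of $H$ joins them. This removes all far edges and creates none. The resulting graph $H'$ satisfies~(a) for any $\ell\ge L$.

\medskip\noindent\emph{The dense factor.}
The \emph{pattern} of two tuples is $\eq(\bar x,\bar y)=\{(i,j):x_i=y_j\}$. The \emph{profile} of an ordered pair $(u,v)$ of distinct vertices of $H$ is
\[
\bigl(\,\lambda(u),\ \lambda(v),\ \eq(\bar w(h_u),\bar w(h_v))\,\bigr).
\]
Call the pair \emph{close} if $\delta(u,v)\le2r$. (A pair may be both far and close.)

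\begin{claim}\label{clm:profile}
Among close pairs, the profile determines adjacency in~$H'$.
\end{claim}
\begin{subproof}
Let $(u,v)$ be close. Then $\gamma$ is injective on $B(p_u)\cup B(p_v)$, so the labels determine $\eq(\bar b(p_u),\bar b(p_v))$. Hence the profile determines $\eq(\bar z(u),\bar z(v))$. Let $\bar s$ be the subtuple of $\bar z(u)$ formed by the entries that also occur in $\bar z(v)$. The last pattern tells us where the entries of $\bar s$ occur in both tuples. Therefore the profile determines $\tp_{q'}(G,u\bar s)$ and $\tp_{q'}(G,v\bar s)$.

The tuple $\bar s$ $r$-separates $u$ and~$v$. Indeed, on a $u$--$v$ path of length at most $r$ in $G$, take a vertex $[p,h]$ with $h$ smallest. The path projects to walks of length at most $r$ in $Q$ and in~$M$. So $p\in B(p_u)\cap B(p_v)$, and $h\in W_r(h_u)\cap W_r(h_v)$ by~\eqref{eq:walk}. Thus $[p,h]$ occurs in~$\bar s$.

By Lemma~\ref{lem:sep}, the profile determines adjacency in~$H$. The labels determine whether it is complemented in~$H'$.
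\end{subproof}

Define $N$ by joining distinct $u,v\in V(H)$ whenever $(u,v)$ has the same profile as some close pair adjacent in~$H'$. This relation is symmetric, as we can reverse both pairs. By Claim~\ref{clm:profile}, $N$ agrees with $H'$ on close pairs. By definition, the profile determines adjacency in $N$ among \emph{all} pairs.

\begin{claim}\label{clm:cw}
The clique-width of $N$ is bounded.
\end{claim}
\begin{subproof}
Take a rooted tree decomposition $(T,(X_t))$ of $M$ of width at most~$k$. By duplicating bags, we may assume that each node has at most two children and that each $v\in V(N)$ is placed on its own leaf, whose bag contains~$h_v$. Fix a node $t$, let $V_t$ be as in Lemma~\ref{lem:cw}, and put $Y=\bigcup_{h\in X_t}W_r(h)$. Then $|Y|\le(k+1)m$.

Let $u\in V_t$ and $v\in V(N)\setminus V_t$, and suppose that $z\in W_r(h_u)\cap W_r(h_v)$. The two paths witnessing this together connect $h_u$ to $h_v$, so one of them contains a vertex $h\in X_t$. By~\eqref{eq:walk}, $z\in W_r(h)\subseteq Y$.

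Consequently, $\eq(\bar w(h_u),\bar w(h_v))$ does not change if we replace every entry of $\bar w(h_u)$ outside $Y$ by a blank symbol. The neighborhood of $u$ outside $V_t$ is thus determined by $\lambda(u)$ and this blanked tuple. There are at most $K=L\cdot((k+1)m+1)^m$ possibilities, and Lemma~\ref{lem:cw} applies.
\end{subproof}

Both (a) and (b) now hold with $\ell=2K$.
\end{proof}

We are ready for the two theorems of Hlin\v{e}n\'y and Jedelsk\'y.

\begin{theorem}\label{thm:degree}
Let $\ca Q$ be a class of bounded degree, let $\ca C$ admit $\ca Q$-product structure, and let $\tau$ be a transduction for which $\tau(\ca C)$ consists of simple graphs. There is an integer $r$, depending only on $\tau$, such that $\tau(\ca C)$ is a perturbation of a class of bounded $\ca Q_r^\circ$-clique-width. If $\tau$ is immersive, then the $\ca Q_r^\circ$-clique-width of $\tau(\ca C)$ itself is bounded.
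\end{theorem}
\begin{proof}
Let $H\in\tau(G_0)$, where $G_0\subseteq Q\boxtimes M_0$ with $Q\in\ca Q$ and $M_0$ of tree-width at most~$k_0$. Consider the $c$ colored copies of $G_0$ from which $\tau$ defines~$H$. Mark each copy with a new color, and join any two copies of the same vertex by an edge. The three original binary relations are definable in this colored graph. It is a subgraph of $Q\boxtimes M$ for $M=M_0\boxtimes K_c$, and $M$ has tree-width less than $c(k_0+1)$. Add the missing vertices of $Q\boxtimes M$ as isolated vertices of one more new color, and let all quantifiers skip them. We obtain a graph $G$ and a formula $\xi$ as in Lemma~\ref{lem:core}, with $\xi$ depending only on~$\tau$.

Let $r=2\cdot7^q+1$, where $q$ is the rank of~$\xi$. If $\tau$ is immersive, increase $r$ so that $r\ge r_0$. Take $H'$ and $N$ from Lemma~\ref{lem:core}, and define $\pi\colon V(H)\to V(Q_r^\circ)$ by $\pi(v)=p_v$. By (a) and (b), $H'=N_\pi$. So $H'$ has a $(Q_r^\circ,\ell)$-expression by Observation~\ref{obs:param}, and $H$ is an $\ell$-perturbation of~$H'$. If $\tau$ is immersive, then every edge $uv$ of $H$ has $\delta(u,v)\le r_0\le r$, so $H'=H$.
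\end{proof}

\begin{theorem}\label{thm:paths}
Let $\ca C$ admit product structure, and let $\tau$ be a transduction for which $\tau(\ca C)$ consists of simple graphs. Then $\tau(\ca C)$ is a perturbation of a class of bounded $\ca P^\circ$-clique-width.
\end{theorem}
\begin{proof}
Take $r$, $H'$ and $N$ as in the previous proof. Number the vertices along the path $Q$ by $0,1,2,\dots$, and put $\pi(v)=\lfloor p_v/r\rfloor$, viewed as a vertex of a reflexive path. If $|\pi(u)-\pi(v)|\le1$, then $\delta(u,v)\le2r$, so $N$ and $H'$ agree on $u,v$. Otherwise $\delta(u,v)>r$, so $uv\notin E(H')$. Again $H'=N_\pi$, and Observation~\ref{obs:param} applies.
\end{proof}

\section{Stability and the converse}\label{sec:stable}

A \emph{bi-induced half-graph} of order $g$ consists of distinct vertices $u_1,\dots,u_g,v_1,\dots,v_g$ such that $u_iv_j$ is an edge exactly when $i\le j$. Following \cite{HJ25}, an $(R,\ell)$-expression is \emph{$g$-stable} if the value of its deparameterization contains no such half-graph. A class has \emph{bounded expression-stable $\ca P^\circ$-clique-width} if, for some $g$, each of its graphs has a $g$-stable $(R,g)$-expression with $R\in\ca P^\circ$.

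The deparameterizations of our expressions have value~$N$. Their stability follows from the usual Ramsey argument for equality-based labelings, cf.~\cite{HWZ}.

\begin{proposition}\label{prop:stable}
The bi-induced half-graphs in the graph $N$ constructed for Lemma~\ref{lem:core} have order bounded in terms of $\xi,r,d,k$.
\end{proposition}
\begin{proof}
Given such a half-graph, color each pair $i<j$ by the profiles of $(u_i,v_j)$ and $(u_j,v_i)$. If the order is large enough, Ramsey's theorem gives four indices, renamed $1,2,3,4$, on which $(u_i,v_j)$ has one profile $\alpha$ for all $i<j$ and one profile $\beta$ for all $i>j$. Both profiles have $\lambda(u_2)$ as the first label and $\lambda(v_2)$ as the second.

By transitivity of equality, an index pair that lies in the patterns of $(u_1,v_2)$, $(u_1,v_4)$ and $(u_3,v_4)$ also lies in the pattern of $(u_3,v_2)$. So the pattern of $\alpha$ is contained in that of~$\beta$. The vertices $u_2,u_4,v_1,v_3$ give the reverse inclusion in the same way. Thus $\alpha=\beta$, although $u_1v_2$ is an edge of $N$ and $u_2v_1$ is not. This is a contradiction.
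\end{proof}

For the other direction we quote the path case of the backwards translation in \cite{HJ25}. It is the only result of that paper that we use, and it plays no role in Section~\ref{sec:main}.

\begin{theorem}[{\cite[Section~4]{HJ25}}]\label{thm:back}
Every perturbation of a class of bounded expression-stable $\ca P^\circ$-clique-width is transducible from a class admitting product structure.
\end{theorem}

\begin{corollary}\label{cor:char}
A graph class is transducible from a class admitting product structure if and only if it is a perturbation of a class of bounded expression-stable $\ca P^\circ$-clique-width. In particular, the latter property is preserved by transductions.
\end{corollary}
\begin{proof}
One direction is the proof of Theorem~\ref{thm:paths} together with Proposition~\ref{prop:stable}. The other is Theorem~\ref{thm:back}. The last statement follows because transducibility is transitive.
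\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The degree bound on $Q$ enters the proof twice. It lets $\bar z(v)$ contain a whole ball in the first coordinate, so that a separator can be found by minimizing the second coordinate alone. It also lets the labels decide equalities between nearby vertices of~$Q$. Some restriction on $Q$ is needed, since strong products of two stars transduce all graphs; see the extended version of~\cite{HJ24}.

Hlin\v{e}n\'y and Jedelsk\'y proposed to reach Corollary~\ref{cor:char} through another conjecture, namely that the particular expressions built in their proof are stable. We make no claim about those expressions; Proposition~\ref{prop:stable} supplies stable ones in their place.

Finally, our construction, like the original one, starts from the colored source graph and its product embedding. It does not address the question from \cite{HJ25} of efficiently finding a preimage when only the transduced graph is given.

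\end{document}
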